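# An elementary proof that unknotting balls exist and are unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flapan, Mellor and Naimi proved that all the local knots on an edge of a 3-connected spatial graph can be removed inside a single ball, and that this ball is unique up to isotopy. Their proof uses the Jaco–Shalen–Johannson characteristic submanifold theorem. We give a short proof from Alexander's theorem and the additivity of knot genus. It applies to every non-separating edge of a connected graph.

## 1. Introduction

We work in the smooth category and round corners without comment. Let $\Gamma\subset S^3$ be a finite graph, and let $e$ be an edge with interior $\mathring e$.

An **$e$-ball** is a 3-ball $B$, with boundary transverse to $\Gamma$, such that $B\cap\Gamma$ is a single arc in $\mathring e$. Closing this arc by an arc in $\partial B$ gives the **knot of $B$**, whose genus we denote by $g_\Gamma(B)$. If $g_\Gamma(B)=0$, the arc is *unknotted*. Otherwise $B$ is a *ball for a local knot* of $e$, and $e$ is *locally knotted*.

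Let $\Gamma_B$ be the graph obtained by replacing $B\cap\Gamma$ with an unknotted arc in $B$ having the same endpoints. Any choice of this arc will do, and we keep the name $e$ for the modified edge. Following [2], a ball $B$ for a local knot of $e$ is an **unknotting ball** if $e$ is not locally knotted in $\Gamma_B$.

Throughout, an **isotopy** is an ambient isotopy of $S^3$ that preserves $\Gamma$ setwise and fixes $\Gamma\setminus\mathring e$ pointwise. In particular, it fixes every vertex.

**Theorem.** *Suppose that $\Gamma\setminus\mathring e$ is connected and that $e$ is locally knotted. Then $e$ has an unknotting ball, which is unique up to isotopy. If $B_1,\dots,B_n$ are pairwise disjoint balls for local knots of $e$, then some unknotting ball contains $B_1\cup\dots\cup B_n$.*

Deleting an edge does not disconnect a 3-connected graph, so this contains the whole of [2, Theorem 1].

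### Previous work

Schubert [8] proved that knots factor uniquely into primes. This was extended to links by Hashizume [3] and to spatial graphs by Suzuki [9]. For later treatments and extensions, see Hog-Angeloni–Matveev [4], Matveev–Turaev [6] and Melikhov [7]. These theorems determine the factors up to equivalence. The splitting spheres are in general not unique up to isotopy [2, Figure 1].

Flapan, Mellor and Naimi [2] proved the theorem above for 3-connected graphs, with isotopies fixing the vertices. Theirs is the only earlier proof I know. It applies the characteristic submanifold theorem for pared manifolds to the exterior of $\Gamma$, excludes $I$-bundle pieces, and finds a maximal annulus by a parity count in the Seifert fibered pieces. A lens space argument then gives uniqueness, and a further cut-and-paste argument gives the last assertion.

### What is new

We replace that analysis with one observation. Once the trivial circles of intersection between the boundaries of two overlapping $e$-balls have been removed, *the outer boundary of their union bounds an $e$-ball* (Lemma 1). Existence follows by taking an $e$-ball of largest genus. Uniqueness follows because an unknotting ball is isotopic to every larger $e$-ball (Lemma 2).

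The proof uses no characteristic submanifolds, Seifert fibrations or prime decomposition theorem. It also replaces 3-connectedness by the weaker assumption that $\Gamma\setminus\mathring e$ is connected.

Two ingredients are classical. Removing trivial circles is the usual innermost-disc argument, as in [6, Lemma 3]. The use of genus to obtain finiteness goes back to Schubert [8].

## 2. Preliminaries

Besides general position, collars and isotopy extension, we use three textbook facts.

* **(F1)** Every smooth 2-sphere in $S^3$ bounds a ball on each side (Alexander [1]).
* **(F2)** Knot genus is additive under connected sum ([8]; see [5, Theorem 2.4]).
* **(F3)** A ball with an unknotted arc is diffeomorphic, as a pair, to a round ball with a diameter.

From now on $\Gamma\setminus\mathring e$ is connected. Thus $\Gamma$ is connected and $e$ lies on a cycle $Z\subset\Gamma$. Every $\Gamma_B$ satisfies the same hypothesis. We record three simple observations.

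**(a)** *A sphere that meets $\Gamma$ transversely in exactly two points, both in $\mathring e$, bounds an $e$-ball.*

The two points cut $\Gamma$ into two connected sets: the subarc of $e$ between them, and the rest. These lie on opposite sides of the sphere. The side containing the subarc is a ball by (F1).

**(b)** *Finitely many pairwise disjoint $e$-balls lie in the interior of a single $e$-ball.*

Order the balls along $e$. Join consecutive ones by thin solid tubes around the intervening subarcs of $e$, and enlarge the result slightly.

**(c)** *Let an $e$-ball $A$ lie in the interior of a ball $C$. Then $C$ is an $e$-ball for $\Gamma$ if and only if it is one for $\Gamma_A$, and in that case*
$$g_\Gamma(C)=g_\Gamma(A)+g_{\Gamma_A}(C).\tag{1}$$

The first claim holds because the two graphs differ only by an exchange of arcs inside $A$. The sphere $\partial A$ exhibits the knot of $C$ in $\Gamma$ as the connected sum of the knot of $A$ in $\Gamma$ and the knot of $C$ in $\Gamma_A$. So (F2) gives (1).

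In particular, enlarging an $e$-ball cannot decrease its genus. The knot of any $e$-ball $A$ is likewise a summand of the cycle $Z$, so
$$g_\Gamma(A)\le \operatorname{genus}(Z).\tag{2}$$

## 3. The proof

**Lemma 1.** *For any two $e$-balls $A$ and $B$, there is an $e$-ball $C$ whose interior contains both $A$ and a ball isotopic to $B$.*

*Proof.* We may isotope either ball, since an isotopy of $A$ can be undone at the end by applying its inverse to all three balls. Call the points of $\Gamma$ on $\partial A$ and $\partial B$ *punctures*. Arrange that $\partial A$ and $\partial B$ meet transversely, away from $\Gamma$, in as few circles as possible.

*Step 1: on each of the two spheres, every circle separates the two punctures.*

Suppose not. Then one sphere, say $\partial A$, contains an unpunctured disc bounded by a circle of intersection. Passing to an innermost circle, we get an unpunctured disc $D\subset\partial A$ with $D\cap\partial B=\partial D$.

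The circle $\partial D$ cuts $\partial B$ into two discs. Each forms a sphere with $D$, and the cycle $Z$ crosses that sphere an even number of times. Hence one of the two discs, $D'$, has no puncture.

Since $\Gamma$ is connected, (F1) shows that $D\cup D'$ bounds a ball $W$ disjoint from $\Gamma$. The set $\partial B\setminus D'$ is connected, misses $\partial W$ and meets $\Gamma$, so it lies outside $W$. We can therefore isotope $B$ by pushing $D'$ across $W$ and slightly past $D$. This reduces the number of circles, a contradiction.

*Step 2: take the outer boundary of $A\cup B$.*

If there are no circles, then $A$ and $B$ are disjoint or nested, because $A\cup B\ne S^3$. Apply (b) to both balls, or to the larger one.

Otherwise, by Step 1, the circles cut each sphere into two once-punctured discs and some unpunctured annuli. The closed surface $\partial(A\cup B)$ consists of those pieces of each sphere that lie outside the other ball. Exactly two of these pieces, one from each sphere, meet along each circle.

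Follow $e$ from an endpoint until it first meets $A\cup B$, at a point $p$. Let $S$ be the component of $\partial(A\cup B)$ containing $p$. Since $p$ is a puncture, the piece of $S$ containing it is a disc. Starting from this disc and crossing one circle at a time, we pass through a possibly empty chain of annuli and end at a second disc. Thus $S$ is a sphere with exactly two punctures. By (a), it bounds an $e$-ball $C$.

The edge $e$ starts outside $C$ and first crosses $S$ at $p$. So at $p$ it enters both $C$ and $\operatorname{int}A\cup\operatorname{int}B$. The latter set is connected and misses $S$, so it lies in $C$. Hence $A\cup B\subset C$, and it remains only to enlarge $C$ slightly. ∎

**Lemma 2.** *If an unknotting ball $A$ lies in the interior of an $e$-ball $C$, then $A$ is isotopic to $C$.*

*Proof.* Since $e$ has no local knots in $\Gamma_A$, both $A$ and $C$ meet $\Gamma_A$ in unknotted arcs. We check that the shell $Q=C\setminus\operatorname{int}A$ is therefore a product:
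$$(Q,\,Q\cap\Gamma_A)\cong(S^2,\text{two points})\times[0,1].\tag{3}$$

By (F3), we may identify $(C,C\cap\Gamma_A)$ with the unit ball $D^3$ and a diameter $d$, and choose a diffeomorphism $f\colon(D^3,d)\to(A,A\cap d)$. For small $\varepsilon>0$ the ball $U=f(\varepsilon D^3)$ is convex, because $|f^{-1}|^2$ has positive definite Hessian at $f(0)$. The rays from $f(0)\in d$ then make $C\setminus\operatorname{int}U$, with its two arcs of $d$, a product as in (3). This pair is obtained from $(Q,Q\cap d)$ by attaching the collar $f(D^3\setminus\operatorname{int}\varepsilon D^3)$ with its two radial arcs. Attaching a collar does not change the diffeomorphism type of a pair, so (3) holds.

In $Q$ the graphs $\Gamma$ and $\Gamma_A$ coincide. Push $\partial A$ to $\partial C$ along the fibres of (3). The velocity field is tangent to $e$, and it extends to a vector field on $S^3$ that is tangent to $e$ and supported near $Q$. Its flow is the required isotopy. ∎

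**Proof of the theorem.**

*Existence and containment.* Let $B_1,\dots,B_n$, with $n\geq1$, be pairwise disjoint balls for local knots of $e$. By (b), there are $e$-balls containing all of them in their interior. By (2), we can choose such a ball $A$ with $g_\Gamma(A)$ as large as possible. By (1), $g_\Gamma(A)\ge g_\Gamma(B_1)>0$.

Let $L$ be any $e$-ball for $\Gamma_A$. Lemma 1, applied to the graph $\Gamma_A$, gives an $e$-ball $C$ whose interior contains $A$ and an isotopic copy of $L$. By (c), $C$ is also an $e$-ball for $\Gamma$. Using (1) first in $\Gamma_A$ and then in $\Gamma$, and finally the maximality of $A$, we obtain
$$g_{\Gamma_A}(L)\;\le\;g_{\Gamma_A}(C)\;=\;g_\Gamma(C)-g_\Gamma(A)\;\le\;0.$$
So $e$ has no local knots in $\Gamma_A$. That is, $A$ is an unknotting ball, and it contains $B_1\cup\dots\cup B_n$.

*Uniqueness.* Let $A$ and $B$ be unknotting balls. By Lemma 1, after an isotopy of $B$ both lie in the interior of an $e$-ball $C$. Isotopies take unknotting balls to unknotting balls, so by Lemma 2 both are isotopic to $C$. ∎

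## 4. Remarks

**The knot theory used is elementary.** The proof needs only the inequality "$\ge$" in (1) and the bound (2). We recall the usual argument. A Seifert surface for a connected sum meets the splitting sphere in one arc and some circles. Surger the surface along innermost discs in the complement of that arc, discarding closed components. This removes the circles without raising the genus, and the arc then cuts the surface into Seifert surfaces for the two summands. In genus zero, the same surgery shows that an unknotted arc is parallel into the boundary of its ball, which gives (F3).

**The connectedness hypothesis cannot simply be dropped.** If $\Gamma$ is a single edge with distinct endpoints, then every $\Gamma_B$ is a smooth arc in $S^3$. All such arcs are equivalent, so all are locally knotted, and there is no unknotting ball. This is the familiar light bulb phenomenon; compare [6, §1].

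## References

1. J. W. Alexander, *On the subdivision of 3-space by a polyhedron*, Proc. Nat. Acad. Sci. USA **10** (1924), 6–8. For a smooth proof, see A. Hatcher, *Notes on Basic 3-Manifold Topology*, Theorem 1.1.
2. E. Flapan, B. Mellor and R. Naimi, *Spatial graphs with local knots*, Rev. Mat. Complut. **25** (2012), 493–510; arXiv:1010.0479.
3. Y. Hashizume, *On the uniqueness of the decomposition of a link*, Osaka Math. J. **10** (1958), 283–300.
4. C. Hog-Angeloni and S. Matveev, *Roots in 3-manifold topology*, Geom. Topol. Monogr. **14** (2008), 295–319.
5. W. B. R. Lickorish, *An Introduction to Knot Theory*, Graduate Texts in Mathematics 175, Springer, 1997.
6. S. Matveev and V. Turaev, *A semigroup of theta-curves in 3-manifolds*, arXiv:1005.0308.
7. S. A. Melikhov, *Local knots and the prime factorization of links*, arXiv:2511.19579.
8. H. Schubert, *Die eindeutige Zerlegbarkeit eines Knotens in Primknoten*, S.-B. Heidelberger Akad. Wiss. Math.-Nat. Kl. (1949), no. 3, 57–104.
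9. S. Suzuki, *A prime decomposition theorem for a graph in the 3-sphere*, in *Topology and Computer Science*, Kinokuniya, Tokyo, 1987.
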